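\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\fG{{\mathfrak G}}
\def\Fab{{\mathcal F}_{ab}^{(2)}}

\title{On the descent of Chevalley group schemes to $\F_{1^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A.~Connes and C.~Consani that Chevalley
group schemes define varieties over $\F_{1^2}$. The universal property required
by C.~Soul\'e follows from the Nullstellensatz, because every point over a
finite field is the reduction of a point over an extension of $\F_{1^2}$.
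Neither the big cell nor Fourier coefficients are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

J.~Tits proposed in \cite{Tits57} to regard the Weyl group of a Chevalley group
as its group of points over a ``field'' with one element. In the geometry over
$\F_1$ later introduced by C.~Soul\'e \cite{Soule}, a variety is described by
complex data together with a supply of cyclotomic points, and these must single
out a scheme over $\Z$ through a universal property. Soul\'e asked whether
Chevalley group schemes arise in this way. A.~Connes and C.~Consani attached to
each such scheme $\fG$ a graded ``gadget'' $G$ and proved that it is a variety
over the quadratic extension $\F_{1^2}$, with extension of scalars $\fG$
(\cite{CC}, Theorem 4.10).

\smallskip
The substance of their theorem is a positive answer to the following
question.\smallskip

\noindent$\bullet$~If a regular function on $\fG_\C$ has integral values at the
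points of $G$, is it defined over $\Z$?\smallskip

The proof in \cite{CC} has three stages. One identifies the integral coordinate
ring of the big cell. One then shows that the restriction of the function to this
cell has integer coefficients, by writing them as limits of finite Fourier sums.
Finally one returns to the whole group by a result of C.~Chevalley
(\cite{Ch61}, Proposition 1), which presents the cell as a principal open
subscheme over $\Z$. J.~L\'opez Pe\~na and O.~Lorscheid \cite{LL} later
generalized the methods of \cite{Soule} and \cite{CC} to schemes decomposed into
split tori, and obtained models of Chevalley schemes over $\F_1$ itself.

\smallskip
In this paper the three stages are replaced by one observation. A finite field
consists of zero and of roots of unity, so every point of $\fG$ over a finite
field is the reduction of a point of $G$. If $a/p$ has integral values, then $a$
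vanishes on the whole fiber at the prime $p$. This fiber is reduced, so $p$
divides $a$. No function has to be expanded in coordinates or extended from an
open subset.

Once the gadget is defined, the proof uses the Nullstellensatz and two classical
facts about $\fG$:\smallskip

\noindent$-$~it is affine and smooth over $\Z$, as is every reductive group
scheme by definition;\smallskip

\noindent$-$~its points over a field have a Bruhat normal form, the one on which
the definition of $G$ is modelled.\smallskip

The gadget and the proof that it immerses in $\fG$ are taken from \cite{CC}. That
paper also points out, in \S5, that the normal form gives a bijection over every
field, and makes this the basis of a second notion of $\F_1$-scheme, developed in
\cite{CC2}. The removal of denominators by means of a reduced fiber is a familiar
device; it underlies the \emph{sch\'emas \'etoff\'es} of F.~Bruhat and J.~Tits
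(\cite{BT}, \S1.7). What we add is that the points over finite fields already
force Soul\'e's universal property.

\smallskip
We recall the definitions in \S\ref{defs} and prove an elementary lemma in
\S\ref{crit}. The theorem is proved in \S\ref{chev}. In \S\ref{final} we comment
on the case of $\F_1$ and on the role of the fibers.

\section{Gadgets and varieties over $\F_{1^2}$}\label{defs}

The definitions of this section are those of \cite{CC}, \S2. Rings and monoids
are commutative with unit. For a ring $A$ we write $A_\Q=A\otimes\Q$ and
$A_\C=A\otimes\C$, so that $A\subset A_\Q\subset A_\C$ when $A$ is torsion free.
A ring homomorphism and its $\C$-linear extension are denoted by the same letter.

\subsection{Reduced group rings}\label{rings}
Let $\Fab$ be the category of pairs $(D,\epsilon)$, with $D$ a finite abelian
group and $\epsilon\in D$ of order two; morphisms preserve $\epsilon$. Set
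\[
D_0=D\cup\{0\},\qquad \Z[D,\epsilon]=\Z[D]/(1+\epsilon),\qquad
\C[D,\epsilon]=\Z[D,\epsilon]_\C .
\]
A set of representatives of $D/\{1,\epsilon\}$ is a $\Z$-basis of
$\Z[D,\epsilon]$. Hence this ring is nonzero and torsion free, and the monoid
$D_0$ embeds in it. The algebra $\C[D,\epsilon]$ is a product of copies of $\C$,
indexed by the characters $\chi$ of $D$ with $\chi(\epsilon)=-1$, which we call
\emph{odd}. In particular odd characters exist and, extended by $\chi(0)=0$, they
separate the elements of $D_0$.

\subsection{The universal property}
A \emph{gadget} $X$ consists of a functor $\underline X$ from $\Fab$ to sets, a
complex variety $X_\C$, and a natural transformation
$e_X:\underline X(D,\epsilon)\to X_\C(\C[D,\epsilon])$. It is \emph{finite} if
the values of $\underline X$ are finite sets, and \emph{graded} if $\underline X$
is a functor to $\Z_{\geq0}$-graded sets.

A morphism $\varphi:X\to Y$ consists of a natural transformation
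$\underline\varphi:\underline X\to\underline Y$ and a morphism
$\varphi_\C:X_\C\to Y_\C$ with $e_Y\circ\underline\varphi=\varphi_\C\circ e_X$.
It is an \emph{immersion} if $\underline\varphi$ is injective on each object and
$\varphi_\C$ is an embedding. An affine variety $V$ over $\Z$ gives a gadget
$\cG(V)$, with functor $V(\Z[D,\epsilon])$, complex variety $V_\C$, and
evaluation induced by $\Z[D,\epsilon]\subset\C[D,\epsilon]$.

\begin{defn}\label{variety}
A finite graded gadget $X$ is an affine variety over $\F_{1^2}$ if there are an
affine variety $X_\Z$ over $\Z$ and an immersion $i:X\to\cG(X_\Z)$ with the
following property. Every morphism $\varphi:X\to\cG(V)$, with $V$ an affine
variety over $\Z$, equals $\cG(\varphi_\Z)\circ i$ for exactly one morphism
$\varphi_\Z:X_\Z\to V$.
\end{defn}

\section{An elementary criterion of integrality}\label{crit}

We use the Nullstellensatz in its arithmetic form: a field which is finitely
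generated as a ring is finite (\cite{Bour}, Chapter V, \S3, no.~4). It implies
that a nonzero element $b$ of a reduced, finitely generated ring $B$ has nonzero
image in some finite field, namely in the quotient of $B[1/b]$ by any maximal
ideal.

\begin{lem}\label{key}
Let $A$ be a finitely generated, torsion free ring such that $A/pA$ is reduced
for $p=0$ and for every prime $p$. Let $\Sigma$ be a family of homomorphisms
$x:A\to R_x$ to torsion free rings, such that every homomorphism from $A$ to a
finite field factors through some $x\in\Sigma$. If $f\in A_\C$ and $x(f)\in R_x$
for all $x\in\Sigma$, then $f\in A$.
\end{lem}

\begin{proof}
For $a\in A$, and $p$ prime or zero, one has
\begin{equation}\label{div}
x(a)\in pR_x\ \text{ for all }x\in\Sigma\quad\Longrightarrow\quad a\in pA .
\end{equation}
Indeed, such an $a$ is killed by every homomorphism from $A/pA$ to a finite
field, and $A/pA$ is reduced.

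Write $f=f_0+c_1f_1+\dots+c_mf_m$, with $f_j\in A_\Q$ and with
$1,c_1,\dots,c_m\in\C$ linearly independent over $\Q$. Since $x(f)$ and all the
$x(f_j)$ lie in $(R_x)_\Q$, we get $x(f_j)=0$ for $j\geq1$ and all $x$. After
clearing denominators, \eqref{div} with $p=0$ gives $f_j=0$ for $j\ge1$. Thus
$f\in A_\Q$.

Let $n\geq1$ be minimal with $nf\in A$. If a prime $p$ divides $n$, then
$x(nf)\in pR_x$ for all $x$. By \eqref{div}, $(n/p)f\in A$, which contradicts
minimality. Hence $n=1$.
\end{proof}

For example, let $A=\Z[T,T^{-1}]$ and let $\Sigma$ consist of the quotient maps
to the rings $\Z[T]/(T^n-1)$. The hypothesis on $\Sigma$ says that a nonzero
element of a finite field is a root of unity. The conclusion is the integrality
statement for the multiplicative group, which is obtained in \cite{CC}, \S3.2, by
Fourier analysis.

\section{The case of Chevalley group schemes}\label{chev}

\subsection{The Bruhat normal form}
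Let $\fG=\Spec A$ be the Chevalley scheme of a root system with lattice $L$ and
roots $\Phi\subset L$. This is the split reductive group scheme over $\Z$ with
these data (\cite{SGA3}, Expos\'e XXV); it need not be semisimple or simply
connected. Since $\fG$ is smooth over $\Z$, the ring $A$ is finitely generated
and torsion free, and $A_\Q$ and the $A/pA$ ($p$ prime) are reduced. As
$A\subset A_\Q$, the ring $A$ satisfies the hypotheses of Lemma~\ref{key}.

Let $\cT$ be the split maximal torus, so that $\cT(S)=\Hom(L,S^*)$ for any ring
$S$. Let $\cN$ be its normalizer, $W$ the Weyl group, and
$x_r:\mathbb G_a\to\fG$ ($r\in\Phi$) the root subgroups. Fix a total order on
the group $L$, with positive roots $\Phi^+$. For $w\in W$, put
$\Phi_w=\{r\in\Phi^+\mid w(r)<0\}$ and choose a representative $n_w\in\cN(\Z)$.
Define a functor from monoids to sets by
\[
P(M)=\coprod_{w\in W}M^{\Phi^+}\times\Hom(L,M^*)\times M^{\Phi_w}.
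\]
A ring $S$ is a monoid under multiplication, and there is a map, natural in $S$,
\[
\gamma_S:P(S)\to\fG(S),\qquad
\gamma_S(w,a,t,b)=\Big(\prod_{r\in\Phi^+}x_r(a_r)\Big)\,t\,n_w
\Big(\prod_{r\in\Phi_w}x_r(b_r)\Big),
\]
the products being taken in increasing order. The classical Bruhat decomposition
reads as follows (\cite{Ch55}, Lemme 6 and Th\'eor\`eme 2; in this generality
\cite{SGA3}, Expos\'e XXII, \S5.5, 5.7.4 and 5.7.5).

\begin{thm}[Bruhat, Chevalley]\label{bruhat}
If $K$ is a field, then $\gamma_K$ is bijective.
\end{thm}

\subsection{The gadget of Connes and Consani}
To an abelian group $D$ with an element $\epsilon$ of square one, Tits attaches
functorially an extension
\[
1\to\Hom(L,D)\to\cN_{D,\epsilon}\stackrel{\pi}{\longrightarrow}W\to1 .
\]
For $S=\Z$ or $\C$, the extension $\cN_{S^*,-1}$ is canonically $\cN(S)$,
compatibly with $\Z\subset\C$ (\cite{Tits66}, \S\S4.3--4.4). We need this only to
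state the definition of $G=(\underline G,G_\C,e_G)$ given in \cite{CC}, \S4.5.
One has $G_\C=\fG_\C$ and
\[
\underline G(D,\epsilon)=\coprod_{w\in W}
D_0^{\Phi^+}\times\pi^{-1}(w)\times D_0^{\Phi_w}.
\]
The degree of $(a,n,b)$ is the rank of $L$ plus the number of nonzero entries of
$a$ and $b$. The component of $e_G(a,n,b)$ at an odd character $\chi$ is
\[
\Big(\prod_{r\in\Phi^+}x_r(\chi(a_r))\Big)\,\chi_*(n)
\Big(\prod_{r\in\Phi_w}x_r(\chi(b_r))\Big)\in\fG(\C),
\]
where $\chi_*:\cN_{D,\epsilon}\to\cN(\C)$ is induced by $\chi$. This gadget is
clearly finite and graded.

The unique morphism $(\{\pm1\},-1)\to(D,\epsilon)$ carries $n_w$ to an element
$\tilde n_w\in\pi^{-1}(w)$. By functoriality, these elements are preserved by the
morphisms of $\Fab$, and $\chi_*(t\tilde n_w)=(\chi\circ t)\,n_w$ for
$t\in\Hom(L,D)$. Writing $n=t\tilde n_w$, we can therefore restate the definition
as
\begin{equation}\label{gadget}
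\underline G(D,\epsilon)=P(D_0),\qquad
e_G(\xi)_\chi=\gamma_\C\big(P(\chi)\xi\big).
\end{equation}

\subsection{Proof of the theorem}

\begin{thm}[Connes--Consani]\label{main}
For every Chevalley group scheme $\fG$, the gadget $G$ is an affine variety over
$\F_{1^2}$, and $G_\Z=\fG$.
\end{thm}

\begin{proof}
Let $R=\Z[D,\epsilon]$. For $\xi\in P(D_0)\subset P(R)$, put
$i(\xi)=\gamma_R(\xi)\in\fG(R)=\Hom(A,R)$. This is natural in $(D,\epsilon)$, and
for any ring homomorphism $\rho:R\to K$ one has
\begin{equation}\label{spec}
\rho\circ i(\xi)=\gamma_K\big(P(\rho)\xi\big).
\end{equation}

\emph{The immersion.} Take $K=\C$. By \eqref{gadget} and \eqref{spec}, $e_G(\xi)$
is the complexification of $i(\xi)$. Thus $i$ and the identity of $G_\C$ form a
morphism $G\to\cG(\fG)$. If $i(\xi)=i(\xi')$, then $P(\chi)\xi=P(\chi)\xi'$ for
all odd $\chi$, because $\gamma_\C$ is injective. By \S\ref{rings}, $\xi=\xi'$.

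\smallskip
\emph{Points over finite fields.} Let $K$ be a finite field. Take
$D=K^*\times\{\pm1\}$ and $\epsilon=(1,-1)$, which has order two in every
characteristic. The rule $(z,\pm1)\mapsto\pm z$ defines a ring homomorphism
$\rho:R\to K$. Its restriction $D_0\to K$ has a section as a map of monoids, so
$P(D_0)\to P(K)$ is surjective. So is $\gamma_K$. By \eqref{spec}, every
homomorphism $A\to K$ factors through some $i(\xi)$. Hence Lemma~\ref{key}
applies to the family of all the $i(\xi)$, as $(D,\epsilon)$ and $\xi$ vary.

\smallskip
\emph{The universal property.} Let $V=\Spec B$ and let $\varphi:G\to\cG(V)$ be a
morphism. Then $\varphi_\C$ corresponds to a ring homomorphism $u:B\to A_\C$, and
compatibility with the evaluations means that
\begin{equation}\label{compat}
i(\xi)\big(u(h)\big)=\underline\varphi(\xi)(h)\in\Z[D,\epsilon]
\qquad\text{for all }h\in B,\ \xi\in\underline G(D,\epsilon).
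\end{equation}
Lemma~\ref{key} gives $u(B)\subset A$. So $\varphi_\C$ is the complexification of
a morphism $\varphi_\Z:\fG\to V$, which is unique because $A\subset A_\C$.
Finally, \eqref{compat} says that $\varphi=\cG(\varphi_\Z)\circ i$.
\end{proof}

\section{Remarks on schemes over $\F_1$}\label{final}

\subsection{Dropping $\epsilon$}
Varieties over $\F_1$ are defined as in \S\ref{defs}, with $D$ and $\Z[D]$ in
place of $(D,\epsilon)$ and $\Z[D,\epsilon]$. Once the $n_w$ are chosen,
\eqref{gadget} also defines a gadget over $\F_1$. The proof above applies to it,
with all characters in place of the odd ones and with $D=K^*$. This recovers the
existence of a model of $\fG$ over $\F_1$, due to \cite{LL}.

The last two steps of the proof use only the hypotheses of Lemma~\ref{key} on
$A$, a functor $P$ on monoids with zero, and natural maps $P(S)\to\Hom(A,S)$
which are surjective for finite fields. An $\F_1$-scheme in the sense of
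\cite{CC}, Definition 5.2, comes with such a functor and such maps. It therefore
has Soul\'e's universal property whenever its $\Z$-scheme is affine, flat and of
finite type, with reduced fibers.

\subsection{The role of the fibers}
The hypothesis on the fibers cannot be omitted. Let
\[
A=\Z[2T,T^2,T^3]=\Z\oplus2\Z T\oplus T^2\Z[T].
\]
The class of $2T$ in $A/2A$ is a nonzero nilpotent. The map
$\mathbb A^1\to\Spec A$ is bijective on points over every field: one has
$A[T^{-2}]=\Z[T,T^{-1}]$, and a homomorphism to a field which kills $T^2$ also
kills $2T$ and $T^3$. Thus the analogue of Theorem~\ref{bruhat} holds with
$P(M)=M$. Yet the function $T\in A_\C$ has integral values at all points of
$P(D_0)$ and does not belong to $A$.

In this example $T$ also belongs to $A_\C\cap A[T^{-2}]$, and $\Spec A$
decomposes into two split tori, of dimensions one and zero. So neither a
principal open cell nor a decomposition into tori would be enough to identify the
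extension of scalars. Each approach needs some further information on the
integral model, and for $\fG$ smoothness provides it.

\end{document}
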